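# The rectangular moment–cumulant formula from a single recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca's moment–cumulant theorem expresses the moments of rectangular finite free probability, and of high-temperature β-singular values, through powers of an operator, weighted Łukasiewicz paths, and even set partitions. We prove the operator and path formulas together in half a page, by writing down the solution of the first-step recurrence for the paths. The same computation proves the quantum analogue, whose proof was previously only sketched. We also prove the set-partition formulas and Cuenca's two theorems on root distributions, so all three of his main results are covered in full.

## 1. The theorem and its earlier proofs

Let $t\neq0$, $u$ and $\kappa_2,\kappa_4,\dots$ lie in a field of characteristic zero. Write $(v)_n=v(v+1)\cdots(v+n-1)$. Define $f_n$, $a_{2n}$ and the *moments* $m_{2k}$ by

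$$
\begin{gathered}
\sum_{n\ge0}f_nx^{2n}=\exp\Big(\sum_{\ell\ge1}\frac{\kappa_{2\ell}}{\ell}x^{2\ell}\Big),\qquad a_{2n}=(t)_n(u)_nf_n,\\
A(x):=\sum_{n\ge0}a_{2n}x^{2n}=\exp\Big(t\sum_{k\ge1}\frac{m_{2k}}{k}x^{2k}\Big).
\end{gathered}\tag{1}
$$

For generic $t,u$, these are the defining relations of [C]. In the form (1) they also make sense at negative integers $t,u$, which is the case needed for polynomials.

Put

$$(w_0,w_1,w_2,w_3,\dots)=(t,\ u,\ t+1,\ u+1,\ t+2,\ u+2,\dots).$$

On power series in $z$, define $\partial 1=0$ and $\partial z^h=w_hz^{h-1}$ for $h\ge1$. Let $g(z)=\sum_{\ell\ge1}\kappa_{2\ell}z^{2\ell-1}$, and let $L=\partial+g$, where $g$ acts by multiplication.

A *path* is a finite walk on the heights $0,1,2,\dots$ with two kinds of steps:

- a *fall* $h\to h-1$, of weight $w_h$, where $h\ge1$;
- a *rise* $h\to h+2\ell-1$, of weight $\kappa_{2\ell}$, where $\ell\ge1$.

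The weight of a path is the product of the weights of its steps. Paths from $0$ to $0$ are called *odd Łukasiewicz paths*.

Let $\mathcal P^{\rm even}(2k)$ be the set of partitions of $\{1,\dots,2k\}$ into blocks of even size. We write $\#\pi$ for the number of blocks of $\pi$, and $\sigma\le\pi$ if $\sigma$ refines $\pi$. For any sequence $Y$, we write $Y_\pi=\prod_{B\in\pi}Y_{|B|}$.

**Theorem 1** ([C, Main Result I; Theorems 3.3, 3.5, 3.6]). *For every $k\ge1$:*

**(a)** $m_{2k}=[z^0]\,L^{2k-1}g$.

**(b)** *$m_{2k}$ is the total weight of the odd Łukasiewicz paths of length $2k$.*

**(c)** *For $\sigma\in\mathcal P^{\rm even}(2k)$, put*

$$C^{\pm}(\sigma)=\frac{2^{\#\sigma}\prod_{S\in\sigma}(|S|-1)!}{2\,(2k-1)!}\sum_{\pi\ge\sigma}(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\big((t)_{|B|/2}(u)_{|B|/2}\big)^{\pm1}.$$

*Then*

$$m_{2k}=\frac1t\sum_{\sigma\in\mathcal P^{\rm even}(2k)}C^+(\sigma)\,\kappa_\sigma,\qquad \kappa_{2k}=\sum_{\sigma\in\mathcal P^{\rm even}(2k)}C^-(\sigma)\,t^{\#\sigma}m_\sigma,$$

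*where the second formula requires $(t)_k(u)_k\ne0$.*

### Earlier proofs

Part (c) is a routine consequence of the exponential formula, as in Arizmendi–Perales [AP]. The substance of the theorem is (a) and (b).

These two parts follow from the work of Xu [X], which uses Dunkl operators and Bessel functions of type BC. The one-parameter analogue is due to Benaych-Georges, Cuenca and Gorin [BCG], who use Dunkl theory of type A.

The simplest earlier proof I know is Cuenca's elementary one [C, §§3.2–3.3]. With $G=\sum_\ell\kappa_{2\ell}z^{2\ell}/\ell$, it proceeds as follows.

1. It expresses $a_{2n}$ through the constant term of $\partial^{2n-1}(ge^G)$.
2. It splits $\partial$ into a derivative and an auxiliary operator, and proves by cases a product rule with a boundary term.
3. It iterates that rule $2n-1$ times, tracking parity, and evaluates the accumulated boundary terms.
4. It matches the result with Newton's recursion and concludes by induction.

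Part (a) alone takes more than twenty displayed formulas. Part (b) is then deduced from it.

### What is new

The contribution is the proof of (a) and (b) in Section 2. Like Cuenca's proof, it starts by differentiating (1). It then replaces the four steps above by the one-line identity (5), which rests on $w_{h+2n}=w_h+n$. It needs no auxiliary operator, product rule, parity cases or sum of boundary terms.

The proof also gives more than the theorem. For **every** starting height $h\ge0$,

$$\sum_{N\ge0}x^N\,[z^0]L^Nz^h=\frac{1}{A(x)}\sum_{n\ge0}f_n\,w_1w_2\cdots w_{h+2n}\,x^{h+2n}.\tag{2}$$

The strategy of exhibiting a solution of a linear recurrence is classical for continued fractions. Sokal [So] calls it the *Euler–Gauss recurrence method*, and Pétréolle, Sokal and Zhu [PSZ] use it for branched continued fractions. The link between continued fractions and weighted paths is due to Flajolet [F]. To my knowledge, the method has not previously been applied to Theorem 1. We use no result from these papers.

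Section 3 gives the standard proof of (c). Sections 4 and 5 treat the quantum analogue and the applications, and are not needed for Theorem 1.

## 2. Proof of (a) and (b)

**The recurrence.** Let $W_h(x)$ be the weighted generating series of paths from $h$ to $0$, with $x$ marking length. A step goes down by at most one, so there are finitely many such paths of each length, and $x^h$ divides $W_h$.

The step weights are the matrix entries of $L$ on the monomials $z^h$, so $[x^N]W_h=[z^0]L^Nz^h$. Since $L1=g$, both (a) and (b) will follow from

$$W_0=M:=1+\sum_{k\ge1}m_{2k}x^{2k}.$$

Removing the first step of a path gives

$$W_0=1+x\sum_{\ell\ge1}\kappa_{2\ell}W_{2\ell-1},\qquad W_h=xw_hW_{h-1}+x\sum_{\ell\ge1}\kappa_{2\ell}W_{h+2\ell-1}\quad(h\ge1).\tag{3}$$

This system has only one solution in power series with $x^h\mid W_h$. Indeed, it fixes the constant terms and determines the coefficients of $x^N$ from those of $x^{N-1}$.

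**Its solution.** Applying $\frac x2\frac{d}{dx}$ to the two exponentials in (1) gives

$$nf_n=\sum_{\ell=1}^n\kappa_{2\ell}f_{n-\ell},\qquad \sum_{n\ge0}\frac{t+n}{t}\,a_{2n}x^{2n}=AM.\tag{4}$$

Let $c_j=w_1\cdots w_j\,x^j$ for $j\ge0$, and let $c_{-1}=1/(xw_0)$. Thus $c_j=xw_jc_{j-1}$ for all $j\ge0$. Define

$$V_h=\sum_{n\ge0}f_n\,c_{h+2n}\qquad(h\ge-1).$$

By $w_{h+2n}=w_h+n$ and the first identity in (4), for every $h\ge0$ we have

$$\boxed{\;V_h=x\sum_{n\ge0}(w_h+n)f_n\,c_{h+2n-1}=xw_hV_{h-1}+x\sum_{\ell\ge1}\kappa_{2\ell}V_{h+2\ell-1}.\;}\tag{5}$$

Since $a_{2n}=w_0w_1\cdots w_{2n-1}f_n$, the second identity in (4) gives

$$xw_0V_{-1}=A,\qquad V_0=\sum_{n\ge0}\frac{w_{2n}}{w_0}\,a_{2n}x^{2n}=AM.\tag{6}$$

For $h\ge0$, the quotient $V_h/A$ is a power series divisible by $x^h$. By (5) and (6), these quotients solve (3). Hence $W_h=V_h/A$, which is (2). In particular, $W_0=M$. ∎

**Remark 1.** Suppose $\kappa_2=1$ and all other cumulants vanish. Then $A={}_2F_0(t,u;;x^2)$ and $V_0={}_2F_0(t+1,u;;x^2)$. In this case (5) is the three-term contiguous relation behind the classical continued fraction for $V_0/A$. Theorem 1(b) extends that continued fraction to arbitrary cumulants.

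**Remark 2.** The period $2$ plays no role. Take parameters $t_0\ne0,t_1,\dots,t_{r-1}$ and put $w_{rs+i}=t_i+s$ for $0\le i<r$. Replace $2n,2\ell,2k$ by $rn,r\ell,rk$, replace $(t)_n(u)_n$ by $\prod_i(t_i)_n$, and replace the remaining $t$ by $t_0$. The proof is unchanged. The case $r=1$ is the generating-function description of the $\gamma$-cumulants [BCG, Theorem 3.11].

## 3. Proof of (c)

The exponential formula and its inverse [St, §5.1] state that if

$$1+\sum_{N\ge1}X_N\frac{x^N}{N!}=\exp\Big(\sum_{N\ge1}Y_N\frac{x^N}{N!}\Big),$$

then

$$X_N=\sum_\sigma Y_\sigma,\qquad Y_N=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\,X_\pi.$$

Both sums run over the set partitions of $\{1,\dots,N\}$.

Let $(X',Y')$ be a second such pair, with $X'_N=b_NX_N$. Applying the first formula to each block gives $X'_\pi=b_\pi\sum_{\sigma\le\pi}Y_\sigma$. The second formula then gives

$$Y'_N=\sum_\sigma Y_\sigma\sum_{\pi\ge\sigma}(-1)^{\#\pi-1}(\#\pi-1)!\,b_\pi .$$

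By (1), this applies with

$$Y_{2\ell}=2(2\ell-1)!\,\kappa_{2\ell},\qquad Y'_{2\ell}=2(2\ell-1)!\,t\,m_{2\ell},\qquad b_{2\ell}=(t)_\ell(u)_\ell,$$

and with $Y_N=Y'_N=0$ and $b_N=1$ for odd $N$. Only even partitions contribute, and we obtain the first formula of (c). Exchanging the two pairs and replacing $b_N$ by $1/b_N$ for $N\le 2k$ gives the second. This completes the proof of Theorem 1. ∎

## 4. The quantum analogue

In this section $\mathbf q^{1/2},t,u$ are indeterminates and $\rho=\mathbf q^{-1/2}$. Write

$$[n]_{\mathbf q}=\frac{1-\mathbf q^n}{1-\mathbf q},\qquad (t;\mathbf q)_n=\prod_{i=0}^{n-1}(1-t\mathbf q^i),\qquad D_\rho x^n=[n]_\rho\, x^{n-1}.$$

For a series $G$ with $G(0)=0$, Gessel's composition [Ge] is

$$\exp_\rho[G]=\sum_{j\ge0}\frac{G^{[j]}}{[1]_\rho\cdots[j]_\rho}.$$

Here $G^{[0]}=1$, and for $j\ge1$ the series $G^{[j]}$ is defined by $G^{[j]}(0)=0$ and $D_\rho G^{[j]}=[j]_\rho\,G^{[j-1]}D_\rho G$. Summing over $j$ gives

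$$D_\rho\exp_\rho[G]=\exp_\rho[G]\cdot D_\rho G.\tag{7}$$

Put $v_{2s}=\frac{1-t\mathbf q^s}{1-\mathbf q}$ and $v_{2s+1}=\frac{1-u\mathbf q^s}{1-\mathbf q}$. Define operators by $Tz^h=\rho^hz^h$, $\Delta1=0$, and $\Delta z^h=v_hz^{h-1}$ for $h\ge1$.

**Theorem 2** ([C, Theorem 6.1], where a proof is sketched). *Suppose that*

$$\exp_\rho\Big[\sum_{\ell\ge1}\frac{\mathbf q^{\ell-1/2}\kappa_{2\ell}}{[\ell]_{\mathbf q}}x^{2\ell}\Big]=\sum_{n\ge0}\frac{(1-\mathbf q)^{2n}\,\mathbf q^{n^2-3n/2}}{(t;\mathbf q)_n(u;\mathbf q)_n}\,a_{2n}x^{2n},$$

$$\exp_\rho\Big[\frac{1-t}{1-\mathbf q}\sum_{k\ge1}\frac{m_{2k}}{[k]_{\mathbf q}}x^{2k}\Big]=\sum_{n\ge0}a_{2n}x^{2n}.$$

*Then*

$$m_{2k}=\mathbf q^{1/2}\,[z^0]\big(\mathbf q\,\Delta T+\mathbf q^{1/2}gT\big)^{2k-1}g .$$

*Equivalently, $m_{2k}$ is the total weight of the odd Łukasiewicz paths of length $2k$ when a fall from height $h$ weighs $\mathbf q^{1-h/2}v_h$, and a rise by $2\ell-1$ from height $h$ weighs $\mathbf q^{(1-h)/2}\kappa_{2\ell}$.*

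*Proof.* The stated weights are the matrix entries of the operator, and the operator sends $1$ to $\mathbf q^{1/2}g$. So it again suffices to prove $W_0=M$, now for the new weights.

Put $w_h=\mathbf q^{1-h/2}v_h$ and

$$e_n=[n]_{1/\mathbf q}=\mathbf q^{1-n}[n]_{\mathbf q}=\frac{[2n]_\rho}{1+\rho}.$$

Let $f_n$ be the coefficient of $x^{2n}$ in the first hypothesis, and put $b_n=\mathbf q^na_{2n}$. The definitions give

$$w_{h+2n}=w_h+\mathbf q^{-h/2}e_n,\qquad b_n=w_0\cdots w_{2n-1}f_n.$$

Applying (7) to the two hypotheses gives

$$e_nf_n=\mathbf q^{1/2}\sum_{\ell=1}^n\kappa_{2\ell}f_{n-\ell},\qquad e_nb_n=w_0\sum_{k=1}^nm_{2k}b_{n-k}.$$

Define $c_j$ and $V_h$ as in Section 2, and let $A=\sum_n b_nx^{2n}$. Then (5) and (6) become

$$V_h=x\sum_{n\ge0}(w_h+\mathbf q^{-h/2}e_n)f_n\,c_{h+2n-1}=xw_hV_{h-1}+x\,\mathbf q^{(1-h)/2}\sum_{\ell\ge1}\kappa_{2\ell}V_{h+2\ell-1},$$

$$xw_0V_{-1}=A,\qquad V_0=\sum_{n\ge0}\Big(1+\frac{e_n}{w_0}\Big)b_nx^{2n}=AM.$$

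Thus $(V_h/A)_{h\ge0}$ solves the first-step recurrence for the new weights. By uniqueness, $W_0=M$. ∎

## 5. Root distributions

We now deduce Main Results II and III of [C]. Parts (a)–(c) of Theorem 3 below also follow from Gribinski's work [Gr]. The deductions follow the ideas of [C], except that a one-step induction replaces the matrix inversion used there for part (b).

### Definitions

Fix integers $n\ge0$ and $d\ge1$. For $0\le i\le d$, put

$$\beta_i=(-d)_i(-d-n)_i=\frac{d!\,(d+n)!}{(d-i)!\,(d+n-i)!}.$$

For $p=\sum_{i=0}^da_{2i}x^{d-i}$, let $F_p(y)=\sum_{i=0}^d a_{2i}y^i/\beta_i$. For monic $p$ and monic $r=\sum_{i=0}^d b_{2i}x^{d-i}$, the *rectangular cumulants* and the *rectangular convolution* are

$$K^{n,d}_{2\ell}[p]=\ell\,[y^\ell]\log F_p(y),\qquad p\boxplus^n_dr=\sum_{i+j\le d}\frac{\beta_{i+j}}{\beta_i\beta_j}\,a_{2i}b_{2j}\,x^{d-i-j}.$$

If $p=\prod_i(x-\alpha_i^2)$ with all $\alpha_i\ge0$, let $\widetilde\mu[p]=\frac1{2d}\sum_i(\delta_{\alpha_i}+\delta_{-\alpha_i})$.

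Let $q\in[1,\infty)$, and let $\mu$ be a symmetric probability measure on $\mathbb R$ with all moments finite. Its *$q$-rectangular free cumulants* [BG2] are defined by

$$m_{2k}[\mu]=\sum_{\pi}q^{-e(\pi)}\prod_{B\in\pi}\kappa^q_{|B|}[\mu].\tag{8}$$

The sum is over noncrossing $\pi\in\mathcal P^{\rm even}(2k)$, and $e(\pi)$ counts the blocks whose minimum is even.

As in [C], we use three published facts. They serve only to identify the limit measures and to ensure that $\widetilde\mu$ is defined.

1. For compactly supported symmetric probability measures $\mu,\nu$, the rectangular free convolution $\mu\boxplus_q\nu$ is the compactly supported symmetric probability measure with cumulants $\kappa^q_{2\ell}[\mu]+\kappa^q_{2\ell}[\nu]$ [BG2].
2. For $v>0$, the rectangular Gaussian law $\lambda^{(q)}_v$ has cumulants $\kappa^q_{2\ell}=v\,\delta_{\ell,1}$. Its density is $\sqrt{4qv^2-(qx^2-(q+1)v)^2}\,/\,(2\pi v|x|)$ on the set where the radicand is positive [BG1, Theorem 4.3, after scaling].
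3. If $p$ and $r$ have only nonnegative real roots, then so does $p\boxplus^n_dr$ [GM, Theorem 2.3].

**Theorem 3** ([C, Main Results II and III]).

**(a)** *For monic $p,r$ of degree $d$ and $1\le\ell\le d$,*
$$K^{n,d}_{2\ell}[p\boxplus_d^nr]=K^{n,d}_{2\ell}[p]+K^{n,d}_{2\ell}[r].$$

*In the remaining parts, limits are taken along any sequence of pairs $(n,d)$ with $d\to\infty$ and $1+n/d\to q$. The polynomials $p_d,r_d$ are monic of degree $d$, have nonnegative real roots, and may depend on $n$. Convergence of measures means convergence of moments.*

**(b)** *Let $\mu$ be a symmetric probability measure with all moments finite. Then $\widetilde\mu[p_d]\to\mu$ if and only if*
$$(-d)^{2\ell-1}K^{n,d}_{2\ell}[p_d]\to q^{-\ell}\kappa^q_{2\ell}[\mu]\qquad\text{for all }\ell\ge1.$$

**(c)** *If $\widetilde\mu[p_d]\to\mu$ and $\widetilde\mu[r_d]\to\nu$, with $\mu,\nu$ symmetric and compactly supported, then $\widetilde\mu[p_d\boxplus^n_dr_d]\to\mu\boxplus_q\nu$.*

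**(d)** *Let $q>1$, $s>0$ and $\mathcal B=x^{-n}\frac d{dx}x^{n+1}\frac d{dx}$. If $\widetilde\mu[p_d]\to\mu$, with $\mu$ symmetric and compactly supported, then*
$$\widetilde\mu\big[e^{-s^2\mathcal B/n}p_d\big]\to\mu\boxplus_q\lambda^{(q)}_{qs^2/(q-1)}.$$

*Proof.* **(a)** By definition, $F_{p\boxplus^n_dr}\equiv F_pF_r\pmod{y^{d+1}}$. Take logarithms.

**(b)** In (1), take $t=-d$, $u=-d-n$ and $\kappa_{2\ell}=K^{n,d}_{2\ell}[p_d]$ for all $\ell\ge1$. Then $A(x)=\prod_i(1-\alpha_i^2x^2)$. Hence $m_{2k}=\frac1d\sum_i\alpha_i^{2k}$, which is the $2k$-th moment of $\widetilde\mu[p_d]$.

On a path from $0$ to $0$, the number of falls equals the total size of the rises. Its weight is therefore unchanged if we divide each fall weight by $-d$ and replace each $\kappa_{2\ell}$ by $\xi_\ell:=(-d)^{2\ell-1}\kappa_{2\ell}$. So Theorem 1(b) gives

$$m_{2k}=P_k^{n,d}(\xi_1,\dots,\xi_k),$$

where $P^{n,d}_k$ is the path polynomial with fall weights $-w_h/d$. These weights tend to $1$ for even $h$ and to $q$ for odd $h$. Hence $P^{n,d}_k$ converges coefficientwise to a polynomial $P_k$.

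To identify $P_k$, use the standard bijection from noncrossing partitions to Łukasiewicz paths [NS, Proposition 9.8]. Step $j$ goes up by $|B|-1$ if $j$ is the minimum of a block $B$, and is a fall otherwise. Even partitions correspond to odd paths. In an odd path, step $j$ starts at odd height exactly when $j$ is even, so there are $k-e(\pi)$ falls from odd heights. Thus

$$P_k(\xi)=\sum_\pi q^{k-e(\pi)}\prod_{B\in\pi}\xi_{|B|/2}.$$

By (8), $P_k(\xi^*)=m_{2k}[\mu]$, where $\xi^*_\ell=q^{-\ell}\kappa_{2\ell}^q[\mu]$.

Finally, $P^{n,d}_k$ is a polynomial in $\xi_1,\dots,\xi_{k-1}$ plus a scalar multiple of $\xi_k$, and the scalar tends to $q^k\ne0$. So once $\xi_j\to\xi_j^*$ for all $j<k$, we have $m_{2k}\to m_{2k}[\mu]$ if and only if $\xi_k\to\xi^*_k$. Induction on $k$ proves both directions, since all odd moments vanish.

**(c)** Apply (b) to $p_d$ and $r_d$, add the cumulants by (a), and apply (b) to the convolution, using facts 1 and 3.

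**(d)** We have $\mathcal Bx^j=j(j+n)x^{j-1}$. So $\mathcal B$ kills constants and sends $\beta_ix^{d-i}$ to $\beta_{i+1}x^{d-i-1}$ for $i<d$. In other words, $F_{\mathcal Bp}\equiv yF_p\pmod{y^{d+1}}$. Hence $\hat p_d=e^{-s^2\mathcal B/n}p_d$ satisfies

$$F_{\hat p_d}\equiv e^{-s^2y/n}F_{p_d}\pmod{y^{d+1}}.\tag{9}$$

It follows that $\hat p_d$ is the rectangular convolution of $p_d$ with

$$\sum_{i=0}^d\frac{\beta_i}{i!}\Big(-\frac{s^2}{n}\Big)^ix^{d-i}=d!\,\Big(-\frac{s^2}n\Big)^dL_d^{(n)}\Big(\frac{nx}{s^2}\Big).$$

The Laguerre polynomial $L^{(n)}_d$ has positive roots, because it is an orthogonal polynomial for the weight $x^ne^{-x}$ on $(0,\infty)$. By fact 3, $\hat p_d$ has nonnegative roots.

By (9), passing from $p_d$ to $\hat p_d$ leaves $\xi_2,\dots,\xi_d$ unchanged and increases $\xi_1$ by $ds^2/n$. This increment tends to $q^{-1}\cdot qs^2/(q-1)$. The claim now follows from (b) and facts 1 and 2. ∎
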